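\documentclass[11pt]{article}
\usepackage{amsmath, amsthm, amsfonts, amssymb}
\usepackage[margin=1in,footskip=0.25in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathbb{R}}
\newcommand{\sn}{\mathsf{s}}
\newcommand{\cs}{\mathsf{c}}
\newcommand{\J}{\mathcal{J}}

\begin{document}

\title{\bf Strength of cosmological singularities along all curves,\\ for an arbitrary equation of state}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The singularities of Robertson--Walker models in three or more dimensions, including the five-dimensional Kaluza--Klein model, are classified without any expansion of the barotropic index and along all curves. A necessary and sufficient integral condition for b-completeness is obtained. The strength of a singularity, measured by its singular holonomy group, is shown to have exactly four grades. The lowest occurs precisely when Kr\'olak's integral is bounded along incomplete light rays. The b-boundary is determined for all flat and open models, and for all closed models outside one exceptional class. For example, a grand bang consists of exactly two points, both separated from space-time, whereas a grand rip on its own is a totally degenerate copy of space.
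\end{abstract}

\section{Introduction}
Dark energy has added big rips, big freezes and sudden singularities to the classical big bang (Nojiri \emph{et al.} \cite{NOT}). These events are usually classified through generalized power expansions of the scale factor (Catto\"en and Visser \cite{CV}, Fern\'andez-Jambrina and Lazkoz \cite{FL1}). By expanding the barotropic index instead, Fern\'andez-Jambrina \cite{FJ} found the grand rip and the grand bang. Samanta, Goel and Myrzakulov \cite{SGM} carried this analysis over to a Kaluza--Klein model; see \cite{FL2} for a later review. In \cite{FL1,FJ,SGM} a singularity is called strong or weak according to the criteria of Tipler \cite{Ti} and Kr\'olak \cite{Kr}, tested by integrals of the Ricci tensor along causal geodesics (Clarke and Kr\'olak \cite{CK}).

This approach needs an expansion, and it sees only geodesics. Geodesics do not detect every singularity (Geroch \cite{Ge}), and the standard definition of a singularity-free space-time is b-completeness (Schmidt \cite{Sc}, Hawking and Ellis \cite{HE}). Each incomplete curve ends at a point of Schmidt's b-boundary. The singular holonomy group of that point (Clarke \cite{Cl}) records which Lorentz transformations are produced by arbitrarily short loops near it. It measures strength without reference to a chosen observer.

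The b-boundary has been studied mainly for decelerating big bangs. Bosshard \cite{Bo} and Johnson \cite{Jo} found that it is not Hausdorff separated from the interior of the closed Friedmann model. Amores and Guti\'errez \cite{AG} showed that this model has just one singular point, and that the flat and open Friedmann models have one essential singular point, at which all past causal geodesics end. St{\aa}hl \cite{St1} proved that the singular holonomy is the whole Lorentz group for scale factors $t^c$, $0<c<1$, and proposed the study of more general Robertson--Walker models \cite{St2}. In a related direction, Sbierski \cite{Sb} used unbounded holonomy to exclude Lipschitz extensions of models with particle horizons. We know of no earlier criterion for b-completeness with a general scale factor, and no earlier determination of the b-boundary of a rip or an accelerating bang.

Here we treat every smooth scale factor. Theorem~\ref{A} decides b-completeness. Theorems~\ref{B} and~\ref{C} give the strength of every boundary point and, with one exception for closed models, the shape of the boundary. Corollary~\ref{D} applies this to the singularities of \cite{FJ,SGM}. We use the well-known fact that a light ray is short in a strongly boosted frame (see \cite[Proposition 5.3]{St2}). The main additional step is to follow the conformal Killing field of the model in a moving frame, which reduces the problem to a small system of ordinary differential equations.

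\section{Equations of motion, frames and singularities}
Let $M=I\times\Sigma$ carry the metric
\begin{equation}\label{metric}
ds^2=-dt^2+a^2(t)\,h .
\end{equation}
Here $I$ is an open interval, $a>0$ is smooth, and $(\Sigma,h)$ is the complete simply connected space of dimension $n\ge2$ and curvature $k\in\{0,1,-1\}$. Up to signature, the Kaluza--Klein metric of \cite{SGM} is the case $n=4$. For a flat model with $H=\dot a/a\ne0$, the Friedmann equations relate $a$ to the barotropic index $w$ by
\begin{equation}\label{g}
\frac{d}{dt}\frac1H=g(t):=\frac n2\,\bigl(1+w(t)\bigr).
\end{equation}
No assumption is made on $w$.

Fix $t_0\in I$. The affine time of light rays and the conformal time are
\[
\phi=\int_{t_0}^t a\,dt,\qquad \eta=\int\frac{dt}{a}.
\]
A dot denotes $d/dt$ and a prime denotes $d/d\phi$, so that $a'=H$ and $(a^2)'=2\dot a$. Put $\sn(\eta)=\eta,\ \sin\eta,\ \sinh\eta$ for $k=0,1,-1$, and $\cs=d\sn/d\eta$. The letter $C$ denotes constants that may change from line to line.

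Let $P$ be the bundle of oriented, time-oriented orthonormal frames, with structure group $G=SO_0(1,n)$, canonical form $\theta$ and connection form $\omega$. A curve in $P$ has length $\int(|\theta|+\|\omega\|)$, with the Euclidean norm and its operator norm. The resulting distance $d$ is uniformly equivalent to Schmidt's. Let $\bar P$ be the completion and $\partial P=\bar P\setminus P$. The b-completion of $M$ is $\bar P/G$, the b-boundary is $\partial P/G$, and $M$ is b-complete if $\partial P=\emptyset$. The \emph{singular holonomy group} of $b\in\partial P$ is $\{\Lambda\in G:b\Lambda=b\}$.

An element $\Lambda\in G$ acts on the right with Lipschitz constant $\|\Lambda\|^2$, so $SO(n)\subset G$ acts isometrically. The group $\Gamma$ of orientation preserving isometries of $\Sigma$ acts isometrically on the left and commutes with $G$. Both actions therefore extend to continuous actions on $\bar P$.

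The vector field $K=a\,\partial_t$ satisfies $\nabla_ZK=\dot aZ$ for all $Z$. Let $\kappa(u)\in\R^{1,n}$ be its components in the frame $u$, and let $E=\kappa^0$. Then $\langle\kappa,\kappa\rangle=-a^2$, $E\ge a$, and the equations of motion of a frame give
\begin{equation}\label{eom}
d\kappa=\dot a\,\theta-\omega\kappa,\qquad d\phi=-\langle\kappa,\theta\rangle .
\end{equation}
Along a curve parametrized by length $\tau$ it follows that
\begin{equation}\label{ineq}
|dE/d\tau|\le|\dot a|+E,\qquad |d\phi/d\tau|\le\sqrt2\,E .
\end{equation}

Fix a unit speed geodesic $\sigma$ of $\Sigma$ with a parallel, positively oriented orthonormal frame $\epsilon_1=d\sigma/d\eta,\epsilon_2,\dots,\epsilon_n$. On the light ray $(t,\sigma(\eta(t)))$ define frames $u(t,y)=(e_0,\dots,e_n)$, $y>0$, by
\[
L=e_0+e_1=\frac ya\Bigl(\partial_t+\frac{\epsilon_1}a\Bigr),\qquad
N=e_0-e_1=\frac ay\Bigl(\partial_t-\frac{\epsilon_1}a\Bigr),\qquad
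e_i=\frac{\epsilon_i}a\quad(i\ge2).
\]
We also write $L,N$ for the corresponding constant vectors of $\R^{1,n}$. Then
\[
\kappa(u(t,y))=\tfrac12\,yN+\tfrac12\,a^2y^{-1}L .
\]

\begin{lemma}\label{moves}
\begin{itemize}
\item[(a)] Two frames with the same $t$ and $\kappa$ differ by an element of $\Gamma$. Every frame can be written as $\gamma\,u(t,y)\Lambda$ with $\gamma\in\Gamma$, $\Lambda\in SO(n)$ and $y=E+\sqrt{E^2-a^2}\in[E,2E]$.
\item[(b)] $d(u(t_1,y),u(t_2,y))\le\sqrt2\,|\phi(t_1)-\phi(t_2)|/y$.
\item[(c)] Let $\dot a(t)\ne0$. Any path on the future hyperboloid $\langle\kappa,\kappa\rangle=-a(t)^2$, of Euclidean length $\ell$, lifts to a horizontal curve of length $\ell/|\dot a|$ at the fixed time $t$, with any given initial frame. In particular, $\kappa$ can be moved between two values with $E\le Y$ by a curve of length at most $3Y/|\dot a|$.
\end{itemize}
\end{lemma}
\begin{proof}
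(a) The linear isometry between two such frames preserves $K$ and the orientation, so it is the differential of an element of $\Gamma$. A rotation $\Lambda$ aligns the spatial part of $\kappa$ with that of $\kappa(u(t,y))$.

(b) For fixed $y$ the frame is parallel along the ray, and $d\phi(L)=y$.

(c) Prescribe $\omega=0$ and $\theta=d\kappa/\dot a$. Since $\langle\kappa,d\kappa\rangle=0$, the given path with constant $t$ solves \eqref{eom}. The lift exists throughout, because $\Sigma$ is complete and the map sending a frame to its base point and $\kappa$ is proper. For the last claim, move the spatial part of $\kappa$ along a segment. This gives $\ell\le2\sqrt2\,Y$.
\end{proof}

We can now state the classification. Call an end of $I$ \emph{tame} if $\phi$ has a finite limit there and $\dot a$ is bounded near it. Put $\mu(R)=\sup\{|\dot a(t)|:|\phi(t)|\le R\}\in[0,\infty]$, and consider the condition
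\begin{equation}\label{W}
\int^{\infty}\frac{dR}{\sqrt{R\,\mu(R)}}<\infty .
\end{equation}
Only convergence at the upper limit is meant, and $1/\infty=0$.

\begin{theorem}\label{A}
The set $\partial P$ is the disjoint union of a closed set $W$ of \emph{wild} points and of one nonempty relatively open set $T$ for each tame end. These sets are invariant under $\Gamma$ and $G$. Points of $T/G$ are Hausdorff separated from all points of $M$. The set $W$ is nonempty if and only if \eqref{W} holds, which is the case whenever $\dot a$ is unbounded at an end with finite $t$. Consequently,
\[
M\text{ is b-complete}\quad\Longleftrightarrow\quad
\phi(I)=\R\ \text{ and }\ \int^\infty\frac{dR}{\sqrt{R\,\mu(R)}}=\infty .
\]
\end{theorem}

Completeness is unchanged under coverings, so this criterion also holds when the extra dimension is compactified.

\begin{theorem}\label{B}
Assume \eqref{W}. Every wild point has singular holonomy group $G$, and each of its neighbourhoods in the b-completion contains an entire light ray of $M$.
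\begin{itemize}
\item[(a)] If there is no $\eta_*\in\R$ for which $r=a\,\sn(\eta-\eta_*)$ has $r'$ bounded on $I$, then $W$ is a single point. Each of its neighbourhoods contains all of $M$.
\item[(b)] If there is such an $\eta_*$, then $W$ is homeomorphic to $\Sigma$. For $k=1$ we assume here that
\begin{equation}\label{star}
\dot a\text{ is bounded on }\{t:a(t)<a_1\}\text{ for some }a_1>0 .
\end{equation}
This is automatic when $\eta(I)$ is bounded.
\end{itemize}
\end{theorem}

At a tame end $a^2$ is Lipschitz in $\phi$, so $a$ has a limit $a_0\ge0$. Choose an interval adjacent to the end on which $\dot a$ is bounded, and call it the \emph{collar}. Let $\mu_0(R)$ be the supremum of $|\dot a|$ over the part of the collar within affine time $R$ of the end. By \emph{Kr\'olak's integral} we mean the indefinite integral $\int\mathrm{Ric}(L,L)\,d\phi$ along the ray, with $y=1$.

\begin{theorem}\label{C}
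An end with finite $\phi$ at which Kr\'olak's integral is bounded is tame. At any tame end exactly one of the following occurs.
\begin{itemize}
\item[(i)] Kr\'olak's integral is bounded, and the singular holonomy is trivial. If $a_0>0$, then $T/G\cong\Sigma$. If $a_0=0$, then either $k=0$ and $T/G\cong\R\times S^{n-1}$, or $k=-1$ and $T/G$ is a half light cone with its vertex.
\item[(ii)] Kr\'olak's integral is unbounded, $k=0$, and $H$ is bounded near the end. Then $T/G\cong S^{n-1}$, and the singular holonomy is the group $\R^{n-1}$ of null rotations about a null vector.
\item[(iii)] Kr\'olak's integral is unbounded, and $k\ne0$ or $H$ is unbounded. Then $T/G$ has one or two points. The first has as singular holonomy the full stabilizer $SO(n-1)\ltimes\R^{n-1}$ of a null vector. The second has singular holonomy $G$, and it is present if and only if
\begin{equation}\label{Z}
\int_0\frac{dR}{\sqrt{R\,\mu_0(R)}}<\infty .
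\end{equation}
It is always present when the end lies at finite $t$.
\end{itemize}
\end{theorem}

Thus there are four grades of strength, namely $1$, $\R^{n-1}$, $SO(n-1)\ltimes\R^{n-1}$ and $G$. The first occurs exactly at null incomplete ends where Kr\'olak's integral is bounded.

The power expansions of \cite{FJ,SGM} are a special case. Let $k=0$ and $I=(0,t_1)$, with $a$ smooth and positive at $t_1$. We leave out the regular copy of $\R^n$ contributed by $t_1$. Suppose that the function in \eqref{g} satisfies $g(t)=g_0t^{n_0}+O(t^{n_1})$ as $t\to0$, with $g_0\ne0$ and $n_1>n_0$. When $n_0>-1$, take $1/H\to0$, as in those papers.

\begin{corollary}\label{D}
The singularity at $t=0$ is as follows.
\begin{itemize}
\item For $n_0\le-1$ (sudden and weaker singularities), it is a copy of $\R^n$ with trivial holonomy.
\item For $-1<n_0<0$ (big freeze), it is a copy of $\R^n$ with holonomy $G$.
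\item For $n_0=0$, $g_0>1$ (decelerating big bang), it is one point with holonomy $G$.
\item For $n_0=0$, $0<g_0\le1$ (other big bangs) and for $n_0>0$, $g_0>0$ (grand bang), it consists of exactly two points, with holonomies $SO(n-1)\ltimes\R^{n-1}$ and $G$. Both are separated from $M$.
\item For $n_0\ge0$, $g_0<0$ (big rip and grand rip), it is a copy of $\R^n$ with holonomy $G$.
\end{itemize}
\end{corollary}
\begin{proof}
Measure $\eta$ from $t=0$ whenever it is finite there, and note that $r'=H(\eta-\eta_*)+1/a$.

In the first case $H\to0$ and $a_0>0$. Such an end always falls under Theorem~\ref{C}(i), as shown in its proof. In the second case $H$ is unbounded and of order $t^{-n_0-1}$, so $a$ has a positive limit and $H\eta\to0$. Theorem~\ref{B}(b) applies with $\eta_*=0$.

For $n_0=0$ we have $H\sim1/(g_0t)$ and $a\sim Ct^{1/g_0}$. If $g_0>1$, then $\dot a$ is unbounded. Moreover $r'\sim-\eta_*H$ for $\eta_*\neq0$, and $ar'\to g_0/(g_0-1)$ for $\eta_*=0$. So Theorem~\ref{B}(a) applies.

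In the fourth case $a\to0$, $\dot a$ is bounded and $H$ is unbounded. By Lemma~\ref{krolak} below, Kr\'olak's integral is unbounded, and Theorem~\ref{C}(iii) applies.

In the last case $a$ and $|\dot a|$ tend to infinity. By \eqref{g}, $\frac{d}{dt}(1/\dot a)=(g-1)/a$, so $\dot a\eta\to1/(g(0)-1)$. Hence $r'=(1+\dot a\eta)/a\to0$ for $\eta_*=0$, and Theorem~\ref{B}(b) applies.
\end{proof}

The condition in Theorem~\ref{B} involves the whole history of the model. If a rip is preceded by a decelerating big bang, then the rip and the bang together form a single point.

\section{Behavior of the model at infinite time and infinite boost}
This section proves Theorem~\ref{A}. For a tame end, let $T$ be the set of limits in $\bar P$ of sequences along which $t$ tends to that end and $E$ is bounded. It contains the limit of $u(t,1)$, by Lemma~\ref{moves}(b). Let $W$ be the rest of $\partial P$. Invariance under $\Gamma$ and $G$ is clear.

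\begin{lemma}\label{split}
The set $P\cup T$ is open in $\bar P$, and $\phi$ and $\kappa$ extend to locally Lipschitz functions on it. A curve of finite length in $P$ ends in $W$ if and only if $\dot a$ is unbounded along it.
\end{lemma}
\begin{proof}
Apply Gronwall's inequality to \eqref{ineq}. For each $E_0$ there is $\delta>0$ with the following property: a curve of length at most $\delta$, starting within affine time $\delta$ of the end with $E\le E_0$, stays in the collar and has $E$ uniformly bounded. By \eqref{eom}, $\phi$ and $\kappa$ are uniformly Lipschitz along such curves. We call this the \emph{collar estimate}. It applies to all frames near a point of $T$.

Now let $\dot a$ be bounded along a curve of finite length. Then $E$ is bounded, and $\phi$ and $\kappa$ converge. If the limit of $\phi$ lies in $\phi(I)$, the projection to $\Sigma$ has finite length and the curve ends in $P$. Otherwise $t$ tends to an end, this end is tame, and the curve ends in the corresponding $T$.

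Every point of $\bar P$ is the endpoint of a curve of finite length. Together with the collar estimate, this proves all the claims.
\end{proof}

The function $\phi$ is $G$-invariant, and its value on $T$ is not taken on $M$. This gives the separation statement in Theorem~\ref{A}. If $\dot a$ is unbounded at an end with finite $t$, the comoving frames $u(t,a(t))$ form a curve of finite length that ends in $W$. It remains to show that $W\neq\emptyset$ is equivalent to \eqref{W}.

We treat two situations together. The \emph{base} is either $t_0$, with the function $m=\mu$, or a tame end with $a_0=0$, with the function $m=\mu_0>0$. Measure $\phi$ from the base, and put
\[
R(y)=\inf\{R>0:R\,m(R)\ge y^2\}\in(0,\infty].
\]

\begin{lemma}\label{good}
\begin{itemize}
\item[(a)] Condition \eqref{W} is equivalent to $\sum_{j\ge0}2^{-j}R(2^j)<\infty$ for $m=\mu$. Condition \eqref{Z} is equivalent to $\sum_{j\ge0}2^{j}R(2^{-j})<\infty$ for $m=\mu_0$.
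\item[(b)] Let $R=2R(y)<\infty$, and let $a\le y$ at the base. Then there is a time $t_y$ with
\[
|\phi(t_y)|\le R,\qquad|\dot a(t_y)|\ge y^2/R,\qquad a(t_y)\le2y .
\]
\end{itemize}
\end{lemma}
\begin{proof}
(a) Since $R(y)$ is nondecreasing, the two sums converge together with the integrals
\[
\int_1^\infty\frac{R(y)}{y^2}\,dy=\int_0^\infty\frac{dR}{\max\{1,\sqrt{Rm(R)}\}},\qquad
\int_0^1\frac{R(y)}{y^2}\,dy=\int_0^\infty\Bigl(\frac1{\sqrt{Rm(R)}}-1\Bigr)_+dR ,
\]
where Fubini's theorem was used. Now $Rm(R)\to0$ as $R\to0$, and $Rm(R)\to\infty$ as $R\to\infty$ unless $m\equiv0$. In that last case both conditions in the first equivalence fail. This proves (a).

(b) We have $Rm(R)>y^2$, so some time $t$ satisfies the first two inequalities. If $a(t)>2y$, go from the base towards $t$ until $a$ first equals $2y$. On this interval $a^2$ increases by at least $3y^2$. The mean value theorem and $(a^2)'=2\dot a$ give the required time.
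\end{proof}

\begin{lemma}\label{limit}
If \eqref{W} holds, then $u(t,y)$ converges as $y\to\infty$ to a point $b_\infty\in W$ that does not depend on $t$.
\end{lemma}
\begin{proof}
Let $y$ be large, $y\le\tilde y\le2y$ and $R=2R(y)$. Go from $u(t_0,y)$ to $u(t_y,y)$ along the ray. This has length at most $\sqrt2R/y$.

Next, lift the arc $\kappa(u(t_y,y_1))$, $y\le y_1\le\tilde y$, by Lemma~\ref{moves}(c). The arc has Euclidean length at most $4y$, so the lift has length at most $4R/y$. The lift has $\theta$ in the span of $e_0$ and $e_1$, so it stays over the totally geodesic surface $I\times\sigma$. The Lorentzian length of the arc is $a\log(\tilde y/y)$. Hence the lift ends at $\gamma u(t_y,\tilde y)$, where $\gamma$ is the translation of $\Sigma$ along $\sigma$ by the distance $\log(\tilde y/y)/|\dot a(t_y)|\le R/y^2$.

Return along the ray to $\gamma u(t_0,\tilde y)$, which takes length at most $\sqrt2R/y$. At $u(t_0,\tilde y)$, the Killing field of translation along $\sigma$ has $|\theta|\le Cy$. Its $\omega$ is a boost generator in the $(e_0,e_1)$ plane and does not depend on $\tilde y$. So $\gamma$ can be undone within length $CR/y$. Altogether,
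\[
d(u(t_0,y),u(t_0,\tilde y))\le CR(y)/y .
\]
By Lemma~\ref{good}(a) the limit exists. It is wild because $E\to\infty$, and it is independent of $t$ by Lemma~\ref{moves}(b).
\end{proof}

\begin{lemma}\label{conv}
If $b\in W$, then \eqref{W} holds, and $b$ is a limit of frames with $E\to\infty$ and $\phi/E\to0$.
\end{lemma}
\begin{proof}
Take a curve of finite length ending at $b$. By Lemma~\ref{split}, $\dot a$ is unbounded along it.

Suppose first that $E$ is bounded on the curve. Then so is $\phi$. Hence $\mu(R)=\infty$ for large $R$, and \eqref{W} holds. At points of the curve where $|\dot a|\to\infty$, Lemma~\ref{moves}(c) raises $E$ to $|\dot a|^{1/2}$ within length $3|\dot a|^{-1/2}$. This gives the required frames.

Otherwise, for $j\ge j_0$ large, let $\tau_j$ be the first parameter at which $E=2^j$, and put $\ell_j=\tau_{j+1}-\tau_j$. Then $\sum\ell_j<\infty$. By \eqref{ineq}, up to the parameter $\tau_{j+1}$ we have
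\[
|\phi|\le R_j:=C+4\sum_{i=j_0}^j2^i\ell_i,\qquad\text{and therefore}\qquad 2^j\le\ell_j\bigl(\mu(R_j)+2^{j+1}\bigr).
\]
Once $\ell_j\le1/4$, this gives $\mu(R_j)\ge2^j/(2\ell_j)$. So $R_j\mu(R_j)\ge4^j$ and $R(2^j)\le R_j$. Since $\sum2^{-j}R_j<\infty$, Lemma~\ref{good}(a) gives \eqref{W}. The frames at $\tau_j$ have $|\phi|/E\le2^{-j}R_j\to0$.
\end{proof}

This completes the proof of Theorem~\ref{A}. Together with Theorem~\ref{C}, it has the following consequences at infinite time.
\begin{itemize}
\item \textbf{Singularities that no geodesic detects.} Let $I=\R$ and $a=2+\sin(t^2)$ or $a=2+\sin(t^3)$. Both models are geodesically complete. Indeed $1\le a\le3$, so conservation of momentum bounds the velocity of each geodesic in $I\times\Sigma$. The function $\mu(R)$ grows like $R$ in the first model and like $R^2$ in the second. So the first is b-complete and the second is not.
\item \textbf{Little rip.} Suppose that $\dot a>0$ increases to infinity as $t\to\infty$, and that the other end is regular. Then $a^2\ge\phi\,\mu(\phi/2)$ for large $\phi$. Condition \eqref{W} would make $\int dt=\int d\phi/a$ finite. So a little rip contributes no boundary point.
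\item \textbf{Directional singularities and little crunch.} Let $k=0$, $\int^\infty a\,dt<\infty$, and $\ddot a>0$ for large $t$. Then the end $t=\infty$ is tame and $a_0=0$. With $r=a\eta$ we have $ar'-Hr=1$. If $H\to0$, this forces $r'$ to be unbounded, so the singularity is a sphere $S^{n-1}$ by Lemma~\ref{krolak} and case (ii). If $|H|\to\infty$, we are in case (iii). Then $a^2\ge R\mu_0(R/2)$ at affine time $R$ from the end, so \eqref{Z} fails as above, and the singularity is exactly one point.
\end{itemize}

\section{Strength of the singularities}
The transverse Jacobi fields of the ray are sums of fields $J\nu$. Here $\nu$ is a constant unit vector in the span of $e_2,\dots,e_n$, and $J$ belongs to
\[
\J=\{J=a\,f(\eta):f\in\mathrm{span}(\cs,\sn)\}.
\]
They satisfy $J''=qJ$ with $\mathrm{Ric}(L,L)=-(n-1)q$ for $y=1$. The Wronskian $[J_1,J_2]=J_1J_2'-J_1'J_2$ is a constant symplectic form on $\J$. We shall use the identities
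\begin{equation}\label{ids}
aJ'=\dot af+f_\eta,\qquad a^2=(a\cs)^2+k(a\sn)^2 .
\end{equation}

Each $J\nu$ is the restriction of a Killing field $\xi_J$ of $\Sigma$, which is linear in $J$ and depends also on $\nu$. For $f=\cs$ it is the translation through $\sigma(0)$ in the direction $\nu$. For $f=\sn$ it is the rotation about $\sigma(0)$ in the plane of $\epsilon_1$ and $\nu$. As $J$ and $\nu$ vary, the flows of these fields generate $\Gamma$.

On the ray we have $\nabla_{\partial_t}\xi_J=\dot af\nu$ and $\nabla_{\epsilon_1/a}\xi_J=f_\eta\nu$. The remaining components of $\nabla\xi_J$ vanish or follow from skew-symmetry. Hence the lift of $\xi_J$ to $P$ has, at $u(t,y)$,
\begin{equation}\label{lift}
\theta=J\nu,\qquad\omega=yJ'\,A+y^{-1}(2\dot aJ-a^2J')\,B .
\end{equation}
Here $A$ and $B$ are the generators of null rotations given by
\[
AL=\nu,\quad A\nu=\tfrac12N,\quad AN=0,\qquad BN=\nu,\quad B\nu=\tfrac12L,\quad BL=0,
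\]
and both vanish on the orthogonal complement of $L,N,\nu$. They have norm at most $1$. As $\nu$ varies, they generate the Lie algebra of $G$.

For a Killing field $\xi$ of $\Sigma$ and $Z$ in the Lie algebra of $G$, the length of the curve $\tau\mapsto e^{\tau\xi}ue^{-\tau Z}$ gives
\begin{equation}\label{compare}
d(e^{\tau\xi}u\,e^{-\tau Z},u)\le|\tau|\,e^{2|\tau|\|Z\|}\bigl(|\theta_u(\xi)|+\|\omega_u(\xi)-Z\|\bigr).
\end{equation}

Let $J_t\in\J$ be defined by $J_t(t)=1$ and $J_t'(t)=0$, and let $\xi_t$ be its Killing field. At $u(t,y)$ it has $\theta=\nu$ and $\omega=2\dot aB/y$.

Given $b\in\bar P$, put $D(\gamma)=d(b,\gamma b)$. This function on $\Gamma$ is continuous and satisfies $D(\gamma^{-1})=D(\gamma)$ and $D(\gamma_1\gamma_2)\le D(\gamma_1)+D(\gamma_2)$. The next lemma is a version of Mautner's argument \cite{Ma}.

\begin{lemma}\label{mautner}
Suppose that the flow of $\xi_J$ fixes $b$ for every $\nu$. If $k=0$ and $J=a$, then all translations fix $b$. If $k=-1$ and $J=ae^{\eta}$ or $J=ae^{-\eta}$, then $\Gamma$ fixes $b$.
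\end{lemma}
\begin{proof}
Let $k=0$, and let $\rho_\alpha$ be the rotation by $\alpha$ in the plane of $\epsilon_1$ and $\nu$. A translation along $\rho_\alpha\nu$ is conjugate by $\rho_\alpha$ to one along $\nu$, so it has $D\le2D(\rho_\alpha)$. For small $\alpha\ne0$, every translation along $\epsilon_1$ is a product of translations along $\nu$ and $\rho_\alpha\nu$. Now let $\alpha\to0$.

Let $k=-1$. For each $\nu$, the fields with $f=e^{\eta}$ and $f=e^{-\eta}$ are the two unipotent directions of a homomorphism $SL_2(\R)\to\Gamma$. We may assume that the upper unipotent matrices fix $b$. With $x=(\lambda-1)/\varepsilon$,
\[
\begin{pmatrix}1&x\\0&1\end{pmatrix}
\begin{pmatrix}1&0\\\varepsilon&1\end{pmatrix}
\begin{pmatrix}1&-x/\lambda\\0&1\end{pmatrix}
=\begin{pmatrix}\lambda&0\\\varepsilon&1/\lambda\end{pmatrix}.
\]
Letting $\varepsilon\to0$ shows that diagonal matrices fix $b$. Conjugation by them preserves $D$, and it moves any lower unipotent matrix arbitrarily close to the identity. So the lower unipotent matrices also fix $b$. The flows obtained in this way generate $\Gamma$.
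\end{proof}

\begin{itemize}\item\textbf{Wild points: proof of Theorem~\ref{B}}\end{itemize}
In this part $D$ refers to $b_\infty$.

\emph{Step 1: $G$ fixes $b_\infty$.} Take $J$ with $J(t_0)=0$ and $J'(t_0)=1$. At $u(t_0,y)$ the field $\xi_J/y$ has $\theta=0$ and $\omega=A-a^2B/y^2$. Letting $y\to\infty$ in \eqref{compare} gives $b_\infty e^{-\tau A}=b_\infty$.

Next, apply \eqref{compare} to $\xi_t$ at $u(t,y)$ with $Z=0$, and let $y\to\infty$. This gives
\begin{equation}\label{cheap}
D(e^{\tau\xi_t})\le|\tau|\qquad\text{for all }t\in I\text{ and all }\tau .
\end{equation}
Since $R(y)/y\to0$, we have $u(t_y,y)\to b_\infty$. At this frame the field $\xi=y\,\xi_{t_y}/(2\dot a(t_y))$ has $\omega=B$ and $|\theta|\le R(y)/y$. By \eqref{cheap}, also $D(e^{\tau\xi})\le|\tau|R(y)/y$. So \eqref{compare} gives $b_\infty e^{-\tau B}=b_\infty$ in the limit. Hence $G$ fixes $b_\infty$.

\emph{Step 2: $W$ is the closure of $\Gamma b_\infty$.} By Lemmas~\ref{conv} and~\ref{moves}(a), a wild point is a limit of frames $\gamma_ju(t_j,y_j)\Lambda_j$ with $\Lambda_j\in SO(n)$, $y_j\to\infty$ and $\phi(t_j)/y_j\to0$. By Step 1, the distance of such a frame from $\gamma_jb_\infty$ is $d(u(t_j,y_j),b_\infty)$. This tends to zero by Lemmas~\ref{moves}(b) and~\ref{limit}. In particular, $G$ fixes every wild point.

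\emph{Step 3: the stabilizer in $\Gamma$.} Let $\mathcal C$ be the set of $J\in\J$ such that $D(e^{\tau\xi_J})\le|\tau|$ for all $\tau$ and $\nu$. It is closed and symmetric. It is convex by the Lie product formula, and it contains every $J_t$ by \eqref{cheap}. If a linear subspace lies in $\mathcal C$, its flows fix $b_\infty$.

Let $\J_b$ be the space of those $J$ for which $J'$ is bounded on $I$. Since $[J_t,J]=J'(t)$, a linear functional that is bounded on $\mathcal C$ has the form $[\,\cdot\,,J]$ with $J\in\J_b$. By the bipolar theorem, $\mathcal C$ contains the symplectic complement of $\J_b$. Thus if $\J_b=0$, then $\Gamma$ fixes $b_\infty$. If $\J_b=\R J_*$, then the flows of $J_*$ fix $b_\infty$.

The bound $|\dot a|\le C(1+|\phi|)$ contradicts \eqref{W}. So does the bound $|\dot a|\le C(1+a)$, which implies it. By \eqref{ids}, the first bound excludes $\J_b=\J$. The second excludes $J_*=a$ for $k=0$, and $J_*=a\cosh(\eta-\eta_*)$ for $k=-1$. If $k=-1$ and $J_*=ae^{\pm\eta}$, then $\Gamma$ fixes $b_\infty$ by Lemma~\ref{mautner}. Up to a factor, the only remaining possibility is $J_*=a\,\sn(\eta-\eta_*)$. So under the hypothesis of (a), $W=\{b_\infty\}$.

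\emph{Step 4: case (b).} Shift $\eta$ so that $\eta_*=0$, and put $r=a\sn$ and $o=\sigma(0)$. By Step 3 the rotations about $o$ fix $b_\infty$. Hence $\gamma o\mapsto\gamma b_\infty$ is a well-defined continuous map $\Sigma\to W$ with dense image. We shall prove that, for some $\delta>0$,
\begin{equation}\label{lower}
D(\gamma)\ge\min\{\delta,\ \mathrm{dist}_\Sigma(o,\gamma o)/C\}.
\end{equation}
Then the map is a homeomorphism onto a complete subset, which must be all of $W$.

We first check \eqref{star} when $k\le0$ or $\eta(I)$ is bounded. In these cases $\sn$ has finitely many zeros in the closure of $\eta(I)$. We use
\begin{equation}\label{sa}
\sn\,\dot a=ar'-\cs .
\end{equation}
Away from the zeros, this gives $|\dot a|\le C(1+a)$. Near a zero inside $\eta(I)$, $a$ is bounded below. Near a zero at an end, \eqref{sa} and $d\log a/d\eta=\dot a$ show that $a$ increases towards the end whenever it is small. So $a$ is bounded below there too, and \eqref{star} follows.

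Put $z_1=\max\{1/E,1/a_1\}$ and $z_2=|r|/E$. Note that $E<a_1$ implies $a<a_1$. Also $a|\cs|\le a+|r|$, so \eqref{sa} gives $|r\dot a|\le Ca^2+a+|r|$. By \eqref{ineq} and \eqref{star},
\[
|dz_1/d\tau|\le Cz_1^2+z_1,\qquad|dz_2/d\tau|\le C+z_1+z_2+z_1z_2 .
\]
Hence there is $\delta>0$ such that $z_1$ and $z_2$ are uniformly bounded on all curves of length at most $\delta$ that start at $u(t_0,y)$ with $y\ge1$.

Realize $\Sigma$ as an affine hyperplane or the unit sphere in $\R^{n+1}$, or as the unit hyperboloid in $\R^{1,n}$, so that $\Gamma$ acts linearly. For a frame at $(t,x)$ write
\[
e_0=\frac Ea\,\partial_t+\frac{p}{a^2}\,\zeta,\qquad p=\sqrt{E^2-a^2},\qquad v=\frac pE\,\zeta ,
\]
where $\zeta\in T_x\Sigma$ is an $h$-unit vector. Define the smooth $\Gamma$-equivariant function
\[
X=\cs(\eta)\,x-\sn(\eta)\,v .
\]
As $y\to\infty$, $X(u(t_0,y))\to\cs\,\sigma-\sn\,\epsilon_1=o$.

Split $\theta$ into a component $\theta^0$ along $e_0$, a component $\theta^\parallel$ along $e_\parallel=(p/a)\partial_t+(E/a^2)\zeta$, and a remainder $\theta^\perp$. We regard $\theta^\perp$ as a vector of the same length tangent to $\Sigma$. Along a horizontal curve,
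\begin{gather*}
a^2d\eta=E\theta^0+p\theta^\parallel,\qquad a^2dx=(p\theta^0+E\theta^\parallel)\zeta+a\theta^\perp,\\
dE=\dot a\theta^0,\qquad\nabla^\Sigma(p\zeta)=-\dot a\theta^\parallel\zeta-HE\theta^\perp .
\end{gather*}
Using $dv=\nabla^\Sigma v-k\,h(v,dx)\,x$ and \eqref{sa}, we obtain
\[
dX=r'\theta^\perp+\alpha\zeta+\beta x,\qquad
\alpha=\frac{ar'}E\,\theta^\parallel+\frac{(ar'-\cs)p}{E^2}\,\theta^0,\qquad
\beta=-\frac{k\,\sn}E\,\theta^0 .
\]
A vertical variation $de_0=\chi^\parallel e_\parallel+\chi^\perp$, whose norm is at most $\|\omega\|$, gives
\[
dX=-\frac rE\Bigl(\frac aE\,\chi^\parallel\zeta+\chi^\perp\Bigr).
\]

For $k=0$ and $k=1$ we have $|\cs|\le1$ and $|k\sn|\le1$. So the speed of $X$ is bounded in terms of $z_1$ and $z_2$.

For $k=-1$ we have $\langle X,X\rangle=-1-z_2^2$, and we project $X$ radially to $\Sigma$. The speed of the projection is at most the norm of the transverse part of $dX$ plus $|\langle dX,\cs\zeta-\sn|v|x\rangle|$. The latter inner product equals
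\[
\frac{\cs\,ar'}E\,\theta^\parallel+\frac{(\cs\,ar'-1)p}{E^2}\,\theta^0
\quad\text{(horizontal)},\qquad
-\frac rE\,\frac{\cs\,a}E\,\chi^\parallel\quad\text{(vertical)}.
\]
Since $\cs\,a/E\le1+z_2$, the speed is again bounded in terms of $z_1$ and $z_2$.

In every case $X$, or its projection, is uniformly Lipschitz along the curves of length at most $\delta$ considered above. Apply this to curves from $u(t_0,y)$ to $\gamma u(t_0,y)$, and let $y\to\infty$. This proves \eqref{lower} and (b).

Finally, $W=\Gamma b_\infty$ in all cases. For $k=1$ without \eqref{star}, this follows from Step 2 and the compactness of $\Gamma$. Since $\gamma u(t,y)\to\gamma b_\infty$ for every $t$, each neighbourhood of $\gamma b_\infty$ in the b-completion contains the image of our ray under $\gamma$. In case (a) these rays cover $M$. \hfill$\Box$

\begin{itemize}\item\textbf{Tame points: proof of Theorem~\ref{C}}\end{itemize}
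Reversing time if necessary, let the end be the past one, and measure $\phi>0$ from it.

\begin{lemma}\label{krolak}
At an end with finite $\phi$, Kr\'olak's integral is bounded if and only if $J'$ is bounded near the end for every $J\in\J$. In this case the end is tame, and some $J\in\J$ has a positive limit.
\end{lemma}
\begin{proof}
Let $Q=\int q\,d\phi$ and $Y=J'-QJ$. Then $J'=Y+QJ$ and $Y'=-QY-Q^2J$. If $Q$ is bounded, so are $J$ and $J'$.

Conversely, let every $J'$ be bounded. Then every $J$ has a limit. These limits are not all zero, because the Wronskian is a nonzero constant form. For $J$ with a positive limit, $Q=J'/J+\int(J'/J)^2d\phi$ is bounded. By \eqref{ids}, $2\dot a=(a^2)'$ is bounded too.
\end{proof}

Now let the end be tame. If $a_0>0$, then $H$ and $\eta$ are bounded, so every $J'$ is bounded and we are in case (i). If $a_0=0$, then $a^2\le C\phi$ and $\eta\to-\infty$.

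\emph{Case (i).} The conformal descriptions used here are familiar from extensions of asymptotically de Sitter and Milne-like models \cite{GLQ,GL}. By Lemma~\ref{krolak}, the following $\Omega\in\J$ has a positive limit and a bounded derivative:
\[
\Omega=a\quad(a_0>0),\qquad\Omega=-a\eta\quad(a_0=0,\ k=0),\qquad\Omega=ae^{-\eta}\quad(a_0=0,\ k=-1).
\]
Indeed, $a\to0$ in the second case and $ae^\eta\to0$ in the third. The case $a_0=0$, $k=1$ is impossible, since every $J$ would tend to zero.

With the metric $\Omega^{-2}ds^2$, the collar is a region $U$ of a space $M_0$. This space is, respectively, the static product $\R\times\Sigma$, de Sitter space, or Minkowski space. The past boundary $S$ of $U$ is a slice $\Sigma$, the horizon $\R\times S^{n-1}$ of the flat chart, or a future light cone with its vertex. Each $M_0$ is b-complete by Theorem~\ref{A}, and $K=\partial_\eta$ extends smoothly to $M_0$ across $S$.

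Identify the two frame bundles by $u\mapsto\Omega u$. The canonical forms differ by the factor $\Omega$, and the connection forms differ by at most $C|\Omega'/\Omega|\,|\kappa|\,|\theta|$. So the two length elements are comparable wherever $E$ is bounded. Near each point of $S$, the region $U$ is a half-space or a convex cone in suitable coordinates. It follows that $T$ is equivariantly homeomorphic to the set of frames of $M_0$ over $S$. On this set $G$ acts freely, with quotient $S$. This proves (i).

For the rest of the proof Kr\'olak's integral is unbounded, so $a_0=0$. Let $b_0$ be the limit of $u(t,1)$ at the end, so that $\kappa(b_0)=N/2$. From now on $D$ refers to $b_0$.

\emph{Step 1: the null rotations $e^{\tau A}$ fix $b_0$.} Take $J$ with $J'$ unbounded. Choose times $t_j$ tending to the end such that $|J'(t_j)|\to\infty$ and $|J'(t_j)|$ is the maximum of $|J'|$ between $t_j$ and a fixed later time. For any fixed $t_*$ near the end and large $j$,
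\[
|J(t_j)|\le|J(t_*)|+\phi(t_*)|J'(t_j)| .
\]
Hence $J(t_j)/J'(t_j)\to0$. The fields $\xi_J/J'(t_j)$ tend to zero in the Lie algebra of $\Gamma$. By \eqref{lift}, at $u(t_j,1)$ they have $\theta\to0$ and $\omega\to A$. So \eqref{compare} gives $b_0e^{-\tau A}=b_0$.

\emph{Step 2: if $J\to0$ at the end, the flow of $\xi_J$ fixes $b_0$.} The mean value theorem on intervals $[\phi/2,\phi]$ gives times tending to the end at which $\phi J'\to0$. At such a time let $m$ be an integer with $|J'|+1\le m<|J'|+2$. Apply \eqref{compare} at $u(t,1)$ to $\xi_J/m$ and $Z=J'A/m$. By Step 1 and $d(u(t,1),b_0)\le\sqrt2\phi$,
\[
D(e^{\tau\xi_J})\le mD(e^{\tau\xi_J/m})\le C_\tau\bigl(|J|+a^2|J'|+m\phi\bigr).
\]
The right side tends to zero, because $a^2\le C\phi$.

\emph{Step 3: the orbit $\Gamma b_0$.} For $k=1$ every $J$ tends to zero, so $\Gamma$ fixes $b_0$. For $k=-1$ we have $ae^\eta\to0$, so $\Gamma$ fixes $b_0$ by Lemma~\ref{mautner}.

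For $k=0$ the same lemma shows that all translations fix $b_0$. They form a normal subgroup, so they fix every point of $\Gamma b_0$, and $\Gamma b_0=SO(n)b_0$. Suppose in addition that $H$ is unbounded. With $r=a\eta$ we have $J_t=r'(t)\,a-H(t)\,r$. So the flow of $-\xi_t/H(t)$ agrees, up to translations, with the rotation $\rho_\tau$ in the plane of $\epsilon_1$ and $\nu$. By \eqref{compare},
\[
D(\rho_\tau)\le2\sqrt2\,\phi+|\tau|\,(1+2|\dot a|)/|H| .
\]
Along a sequence with $|H|\to\infty$ this tends to zero. These rotations generate $SO(n)$.

Thus $\Gamma b_0=\{b_0\}$ in case (iii), and $\Gamma b_0$ is compact in case (ii).

\emph{Step 4: the points with $\kappa\ne0$ form the set $\Gamma b_0G$.} Such a point is a limit of frames $\gamma_ju(t_j,y_j)\Lambda_j$. After passing to a subsequence, $y_j$ has a positive limit and $\Lambda_j\in SO(n)$ converges. The frame $u(t,y)$ is obtained from $u(t,1)$ by a boost that depends only on $y$. Hence a $G$-translate of the point is the limit of $\gamma_ju(t_j,1)$, and so of $\gamma_jb_0$. The orbit $\Gamma b_0$ is closed by Step 3.

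The singular holonomy of $b_0$ fixes $\kappa(b_0)$, so it lies in the stabilizer $SO(n-1)\ltimes\R^{n-1}$ of $N$. It contains $\R^{n-1}$ by Step 1. The factor $SO(n-1)$ acts on each $u(t,1)$, and hence on $b_0$, in the same way as the rotations about $\sigma$ in $\Gamma$.

In case (iii) the holonomy is therefore the full stabilizer. Moreover, each nonzero future null vector $\kappa$ belongs to exactly one point $b_\kappa\in T$, and these points form one $G$-orbit.

\emph{Step 5: the points with $\kappa=0$.} Take a curve of finite length ending at such a point. For large $j$, let $\tau_j$ be the last parameter at which $E=2^{-j}$, and put $\ell_j=\tau_{j+1}-\tau_j$. By \eqref{ineq}, from the parameter $\tau_j$ on we have
\[
\phi\le R_j:=4\sum_{i\ge j}2^{-i}\ell_i,\qquad\text{and therefore}\qquad 2^{-j-1}\le\ell_j\bigl(\mu_0(R_j)+2^{-j}\bigr).
\]
Once $\ell_j\le1/4$, this gives $R_j\mu_0(R_j)\ge4^{-j}$, so $R(2^{-j})\le R_j$. Since $\sum2^jR_j\le8\sum\ell_i<\infty$, condition \eqref{Z} holds.

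In case (ii) we have $a\le C\phi$ and $\mu_0(R)\le CR$. So \eqref{Z} fails, and there are no such points. In case (iii) the frames at $\tau_j$ have $\phi/E\to0$. By Lemma~\ref{moves}(a) and (b), the point is then a limit of points $b_\kappa$ with $\kappa\to0$.

Conversely, assume \eqref{Z} in case (iii). Let $y$ be small, and let $\kappa_1,\kappa_2$ be null vectors with $y/4\le\kappa_i^0\le y/2$. Then $b_{\kappa_i}$ is the limit at the end of $u(t,y_i)\Lambda_i$, for some $y_i\in[y/2,y]$ and $\Lambda_i\in SO(n)$. At the time $t_y$ both frames have $E\le5y$. Lemma~\ref{moves}(c) joins the first to a $\Gamma$-translate of the second. Since $\Gamma$ fixes $b_{\kappa_2}$, Lemmas~\ref{moves}(b) and~\ref{good}(b) give
\[
d(b_{\kappa_1},b_{\kappa_2})\le CR(y)/y .
\]
By Lemma~\ref{good}(a), $b_\kappa$ converges as $\kappa\to0$. By the collar estimate, the limit lies in $T$ and has $\kappa=0$. It is the only such point by the previous paragraph, so $G$ fixes it. If the end lies at finite $t$, the comoving frames $u(t,a(t))$ converge to a point with $\kappa=0$. This proves (iii).

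\emph{Step 6: the sphere in case (ii).} Let $\partial_i$ be the coordinate fields of $\R^n$, with $\partial_1=\epsilon_1$, and put $\beta_i=\partial_t\wedge\partial_i$. Then
\[
\nabla_Z\partial_i=H\bigl(dt(Z)\,\partial_i+\langle Z,\partial_i\rangle\,\partial_t\bigr),\qquad
\nabla_Z\beta_i=H\,Z\wedge\partial_i .
\]
The first right side is $H$ times a contraction of $\beta_i$ with $Z$. So the frame components of $(\partial_i,\beta_i)$ satisfy a linear system with coefficients bounded by $C(|H||\theta|+\|\omega\|)$. These components are bounded by $CE$, and $H$ is bounded. Hence they extend continuously to $T$. At $b_0$ they are
\[
(\partial_1,\beta_1)=(-\tfrac12N,\,0),\qquad(\partial_i,\beta_i)=(0,\,\tfrac12N\wedge e_i)\quad(i\ge2).
\]
These $n$ pairs are linearly independent, and at $\gamma b_0$ they are mixed by the matrix $\gamma\in SO(n)$. So $\gamma\mapsto\gamma b_0$ is injective on $SO(n)$.

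By Step 4, the holonomy of $b_0$ is then exactly $\R^{n-1}$, and $T/G=SO(n)/SO(n-1)$ as a set. The relation $\partial_i=-\zeta_i\kappa$ between frame components defines a continuous $G$-invariant map $\zeta:T\to S^{n-1}$. It induces the inverse of the continuous bijection $SO(n)/SO(n-1)\to T/G$. So $T/G\cong S^{n-1}$. \hfill$\Box$

\section{Summary}
The singularities of the models \eqref{metric} have been classified for an arbitrary barotropic index, along all curves. Completeness is decided by the range of the affine time and by the integral \eqref{W}, and it can fail in a geodesically complete model. The weak singularities are those with a bounded Kr\'olak integral along incomplete light rays. All others fall into three grades, given by the null rotations, the stabilizer of a null vector and the whole Lorentz group.

The grand bang and the grand rip, which are both simply strong in \cite{FJ,SGM}, turn out to be quite different. The first consists of two points separated from space-time. The second is not separated from space-time, and it is a copy of space or a single point according to the earlier history of the model. The failure of Hausdorff separation found for the Friedmann big bang occurs precisely when \eqref{W} holds.

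One question is left open. For a closed model with infinite conformal time, with $r'$ bounded and with \eqref{star} failing, we have shown that the wild points have holonomy $G$ and form a quotient of $S^n$. We have not determined which quotient.

\end{document}
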